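\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}
\calclayout

\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\q}{\mathrm q}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hK}{\widehat K}
\newcommand{\hU}{\widehat U}
\newcommand{\oK}{\overline K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hot}{\mathsf{Hot}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
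\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of relative Koszul duality]
{A short proof of relative nonhomogeneous Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two main results of
Positselski's theory of nonhomogeneous Koszul duality over an arbitrary
base ring. The Poincar\'e--Birkhoff--Witt theorem and the construction
of the dual curved DG-ring both come from one application of the snake
lemma. The triangulated equivalences for comodules and for contramodules
are proved by a single argument. Both parts rest on the exactness of
the same Koszul complex.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\setcounter{subsection}{-1}
\subsection{{}}
Let $R$ be any associative ring, and let $U$ be a ring with an exhaustive
multiplicative filtration $R=F_0U\subset F_1U\subset\dotsb$.
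We call $U$ a \emph{nonhomogeneous Koszul ring} if the components of
$A=\gr U$ are finitely generated projective left $R$-modules and
$\Tor^A_{i,j}(R,R)=0$ for $i\ne j$. We call a nonnegatively graded curved
DG-ring (CDG-ring) $(B,d,h)$ with $B^0=R$ \emph{Koszul} if the components
of $B$ are finitely generated projective right $R$-modules and
$\Tor^B_{i,j}(R,R)=0$ for $i\ne j$. Differential operators and
differential forms on a smooth affine variety in characteristic zero
are the standard example. There $R$ is not central in~$U$, and $d$~is not
$R$-linear.

\subsection{{}}
Positselski~\cite{Prel} proved two theorems about these objects.
The \emph{Poincar\'e--Birkhoff--Witt (PBW) theorem}
\cite[Sections~4.6--4.7]{Prel} says that every Koszul CDG-ring is dual to
a nonhomogeneous Koszul ring, so that the two categories are
anti-equivalent. \emph{Derived Koszul duality}
\cite[Sections~6.6 and~7.5]{Prel} provides, for $U$ dual to $(B,d,h)$,
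triangulated equivalences
\[
 \sD^{\mathsf{sico}}_R(\mathsf{mod}\text{--}U)\simeq
 \sD^{\mathsf{co}}(\mathsf{comod}\text{--}B),\qquad
 \sD^{\mathsf{sictr}}_R(U\text{--}\mathsf{mod})\simeq
 \sD^{\mathsf{ctr}}(B\text{--}\mathsf{contra}).
\]
It also has reduced versions, which describe the ordinary derived
categories of $U$-modules. We reprove all these statements, with the same
hypotheses and the same functors, as Theorems~\ref{pbw}
and~\ref{derived}.

\subsection{{}}
Over a field, the PBW theorem is due to Positselski~\cite{Pcurv} and
Braverman--Gaitsgory~\cite{BG}; see also~\cite[Chapter~5]{PP}. Derived
duality over a field is treated in~\cite{Flo,Pkoszul}, and an elementary
approach over a semisimple base appears in~\cite{BCG}. In the generality
above, the only proofs we know are those of~\cite{Prel} and of its more
general predecessor~\cite[Chapter~11]{Psemi}.

In~\cite{Prel} the homogeneous theory is built on distributive lattices.
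The CDG-ring is obtained from eleven self-consistency equations, or
else from a spectral sequence analysis in degree three. The first proof
of the PBW theorem adds to this analysis the Koszulity of an auxiliary
ring $\hB$ and a change-of-rings spectral sequence. The second proof uses
a trigraded cobar construction. On the contramodule side, derived duality
draws on the completeness of arbitrary contramodules, imported from
the theory of topological rings. We need none of these ingredients.

\subsection{{}}
Here is the PBW argument. As in~\cite{Prel}, adjoin to $B$ an element
$\delta$ with $[\delta,b]=d(b)$ and $\delta^2=h$. The quadratic dual $\hA$
of the resulting ring $\hB$ contains a central element~$t$ with
$\hA/t\hA=A$, and one has to show that $t$~is a nonzero-divisor.
Let $\hK$ and $K$ be the Koszul complexes of $\hA$ and~$A$. Since
$\hB=B\oplus\delta B$, we have
\[
 \hK/t\hK\simeq K\oplus K[1].
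\]
So every $2$-cycle of $\hK/t\hK$ is a boundary, and hence lifts to a cycle
of~$\hK$. By the snake lemma, $t$~is a nonzero-divisor. Read in
the opposite direction, the same lemma produces the CDG-ring dual to
a given filtered ring.

Deducing regularity from the lifting of cycles is the familiar principle
that a deformation is flat when relations lift. It was applied to PBW
problems over a field by Cassidy and Shelton~\cite[Section~3]{CS}, whose
argument is the closest to ours, and over a base ring by Ardizzoni,
Saracco, and \c Stefan~\cite{ASS}. These authors lift a resolution
over~$A$ and must then decide whether the lifted sequence is a complex.
Our observation is that $\hK$ does this job with nothing to choose and
no condition to verify.

\subsection{{}}
For derived duality, we obtain the Koszul CDG-bimodule as the cokernel of
a bimodule map, so that its axioms hold automatically. We then compute
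just one adjunction morphism, the unit, and only on objects where
$B^{>0}$ acts trivially. Everything else follows from two generation
statements. Their proofs apply unchanged to the opposite of the category
of contramodules, so no second argument is needed. The functors,
the filtration used for the unit, and the technique of telescopes and
totalized resolutions are Positselski's~\cite{Psemi,Pkoszul,Prel}.

\subsection{{}}
Section~\ref{homogeneous-secn} proves the homogeneous facts we use;
over a semisimple base they are classical~\cite{BGS,PP}.
Section~\ref{pbw-secn} contains the PBW theorem, and
Section~\ref{derived-secn} the derived equivalences. The proofs of
the two theorems assume only textbook algebra. We do not discuss the
further topics of~\cite{Prel}, such as the comodule-contramodule
correspondence and the conversion functor.

\section{Homogeneous Duality over a Base Ring}
\label{homogeneous-secn}

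\subsection{Dual pairs}
Unadorned tensor products are over~$R$. All graded rings are
nonnegatively graded with degree-zero component~$R$, and morphisms of
graded or filtered rings are the identity on~$R$.

An $R$-$R$-bimodule is \emph{left finite} if it is finitely generated and
projective as a left module; \emph{right finite} is defined similarly.
The functors $X\mapsto X^\vee=\Hom_{R^\rop}(X,R)$ and
$Y\mapsto\Hom_R(Y,R)$ are inverse anti-equivalences between right finite
and left finite bimodules. We denote the pairing $X^\vee\ot X\to R$ by
$\lan y,x\ran$, and identify $(X\ot X')^\vee$ with $X'^\vee\ot X^\vee$ by
$\lan y'\ot y,\,x\ot x'\ran=\lan y',\lan y,x\ran x'\ran$.

For a graded ring $S$, put $I_S=\ker(S_1\ot S_1\to S_2)$ and
$\q S=T_R(S_1)/(I_S)$. The ring $S$ is \emph{quadratic} if $\q S\to S$ is
bijective. Equivalently, $S$ has a presentation as a ring by homogeneous
generators of degree~$\le1$ and relations of degree~$\le2$. In that case
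the sequences
\begin{equation}\label{presentation}
 S_{n-2}\ot I_S\rarrow S_{n-1}\ot S_1\rarrow S_n\rarrow0,\qquad n\ge1,
\end{equation}
are exact. A morphism of quadratic rings that is bijective in
degrees~$\le2$ is an isomorphism.

A \emph{dual pair} $(A,B)$ consists of quadratic rings
$A=\bigoplus A_n$ and $B=\bigoplus B^n$ such that $B^1$, $B^2$ are right
finite, $A_1=(B^1)^\vee$, and the exact sequence
$0\to I_A\to A_1\ot A_1\to A_2\to0$ is dual to
$0\to I_B\to B^1\ot B^1\to B^2\to0$. Thus $I_A=(B^2)^\vee$ and
$A_2=I_B^\vee$. Every quadratic $B$ with $B^1$, $B^2$ right finite belongs
to a unique dual pair, and so does every quadratic $A$ with $A_1$, $A_2$
left finite. Transposition in degree one identifies morphisms $A\to A'$
with morphisms $B'\to B$.

\subsection{The Koszul complex}
Given a dual pair, let $e=\sum\xi^\alpha\ot v_\alpha\in B^1\ot A_1$
represent the identity of~$B^1$, so that
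$b=\sum\xi^\alpha\lan v_\alpha,b\ran$ for $b\in B^1$. Then
\begin{equation}\label{canonical}
 re=er\quad(r\in R),\qquad
 \sum\xi^\alpha\xi^\beta\ot v_\beta v_\alpha=0\quad\text{in }B^2\ot A_2.
\end{equation}
Indeed, $re$ and $er$ both represent left multiplication by~$r$, and
the last sum represents the composition $I_B\to B^1\ot B^1\to B^2$.
Hence we have a complex of graded $A$-$R$-bimodules $K=K(A,B)$,
\[
 K_i=\Hom_{R^\rop}(B^i,A),\qquad
 (\kappa f)(b)=\sum f(b\xi^\alpha)\,v_\alpha .
\]
Its part of \emph{weight}~$n$ has the terms
$K_{i,n}=\Hom_{R^\rop}(B^i,A_{n-i})$.

Put $D_j=\Hom_R(A_j,R)\subset(B^1)^{\ot j}$. This is the joint kernel of
the maps multiplying two adjacent factors, so $D_0=R$, $D_1=B^1$, and
$D_2=I_B$. The inclusion
$D_{j+1}\subset\Hom_R(A_j\ot A_1,R)=B^1\ot D_j$ and the multiplication
of~$B$ give maps
\begin{equation}\label{predual}
 B^i\ot D_{j+1}\rarrow B^{i+1}\ot D_j.
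\end{equation}
For $f\colon B^{i+1}\to A_j$ and $\sum b_k\ot x_k\in D_{j+1}$,
the definition of~$e$ yields
\[
 \Bigl\lan(\kappa f)(b),\ \sum b_k\ot x_k\Bigr\ran
 =\sum\lan f(bb_k),x_k\ran.
\]
So $\Hom_{R^\rop}({-},R)$ takes~\eqref{predual} to~$\kappa$ whenever $A_j$
and $A_{j+1}$ are left finite.

\begin{lem}\label{low}
For any dual pair, the following sequences are exact:\par
\textup{(a)} $K_{2,n}\to K_{1,n}\to A_n\to0$, for $n\ge1$;\par
\textup{(b)} $K_{3,3}\to K_{2,3}\to K_{1,3}$.
\end{lem}

\begin{proof}
The first is~\eqref{presentation} for~$A$. The second is obtained by
applying $\Hom_{R^\rop}({-},R)$ to~\eqref{presentation} for $B$ and $n=3$.
\end{proof}

\subsection{Koszul rings}
A graded ring $S$ is \emph{left} (\emph{right}) \emph{Koszul} if its
components are left (right) finite and $\Tor^S_{i,j}(R,R)=0$ for $i\ne j$.
In~\cite{Prel} such rings are called finitely projective Koszul.

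\begin{prop}\label{koszul}
A right Koszul ring $B$ is quadratic, its dual $A$ is left Koszul, and
$K(A,B)$ is exact in all positive weights. Symmetrically, a left Koszul
ring is quadratic and its dual is right Koszul.
\end{prop}

\begin{proof}
Since $B$ is right projective, $\Tor^B(R,R)$ is the homology of the bar
complex $\Br_i=(B^{>0})^{\ot i}$. Its part of weight $n\ge1$,
\begin{equation}\label{bar}
 (B^1)^{\ot n}=\Br_{n,n}\rarrow\dotsb\rarrow\Br_{2,n}\rarrow
 \Br_{1,n}=B^n\rarrow0,
\end{equation}
is therefore exact except at the left end. In particular, $\q B\to B$ is
bijective in degrees~$\le2$. If it is bijective in degrees~$<n$, where
$n\ge3$, then multiplication in $\q B$ gives a surjection
$\Br_{2,n}\to(\q B)^n$. By associativity this kills the image
of~$\Br_{3,n}$, so $(\q B)^n=B^n$. Thus $B$ is quadratic.

The kernel at the left end of~\eqref{bar} is~$D_n$. All the terms are
right finite, so the complex splits over~$R$ on the right. Hence $D_n$ is
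right finite, and
$A_n=\coker(\Br_{n-1,n}^\vee\to\Br_{n,n}^\vee)=D_n^\vee$ is left finite.

The bar resolution $B\ot\Br$ of the left $B$-module $R$ is exact in
positive weights. It contains $B\ot D$, with
the differential~\eqref{predual}, as a subcomplex. Filter the quotient by
the degree of the first factor. The successive quotients
$B^p\ot(\Br/D)$ are exact, because $\Br/D$ is exact and $B^p$ is flat.
So in each positive weight $B\ot D$ is a finite exact complex of right
finite bimodules, and its dual $K$ is exact too.

Now $K$ is a projective resolution of the left $A$-module~$R$, and
$K_i=A\ot(B^i)^\vee$ is generated in weight~$i$. Hence $A$ is left Koszul.
For the last assertion, pass to the opposite rings.
\end{proof}

\section{The Poincar\'e--Birkhoff--Witt Theorem}\label{pbw-secn}

The dictionary in Sections~\ref{hat-subsecn}--\ref{rees-subsecn} is that
of~\cite[Section~4]{Prel}. We include the short verifications.

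\subsection{Curved DG-rings}\label{hat-subsecn}
A \emph{CDG-ring} $(B,d,h)$ is a graded ring with an odd derivation~$d$ of
degree~$1$ and an element $h\in B^2$ such that $d^2=[h,{-}]$ and $d(h)=0$.
Brackets denote graded commutators. A \emph{morphism}
$(B,d,h)\to(B',d',h')$ is a pair $(f,a)$, where $f\colon B\to B'$ is
a morphism of graded rings, $a\in B'^1$, and
\[
 f(db)=d'f(b)+[a,f(b)],\qquad f(h)=h'+d'(a)+a^2.
\]

Let $\hB=B[\delta]$ be obtained by adjoining an element~$\delta$ of
degree~$1$ with the relations $[\delta,b]=d(b)$ and $\delta^2=h$. The first
relation defines a skew polynomial ring over~$B$. By the CDG axioms,
the monic polynomial $\delta^2-h$ is central in it. So $\hB$ is free on
$1$ and~$\delta$, both as a left and as a right $B$-module. If $B$ is
quadratic then so is~$\hB$, since the first relation need only be imposed
for $|b|\le1$.

The rules $\partial(B)=0$ and $\partial(\delta)=1$ respect the relations.
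They define an odd derivation $\partial$ of~$\hB$, of degree~$-1$, with
kernel~$B$. A morphism $\hB\to\hB'$ commuting with~$\partial$ restricts to
some $f\colon B\to B'$ and sends $\delta$ to some $\delta'+a$. Such
an assignment preserves the relations exactly when $(f,a)$ is a morphism
of CDG-rings.

\subsection{Rees rings}\label{rees-subsecn}
The Rees ring $\hU=\bigoplus F_nU$ of a filtered ring contains the central
nonzero-divisor $t=1\in F_1U$, and $\hU/t\hU=\gr U$. This identifies
filtered rings with pairs $(\hA,t)$ of a graded ring and a central
nonzero-divisor of degree~$1$. The inverse construction is
$U=\hA/(t-1)=\varinjlim\hA_n$, the transition maps being multiplication
by~$t$.

\begin{lem}\label{central}
Let $(\hA,\hB)$ be any dual pair. An element $t\in\hA_1$ is central if and
only if the map $b\mapsto-\lan t,b\ran$ on $\hB^1$ extends to an odd
derivation $\partial$ of\/~$\hB$ of degree~$-1$. In this case
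$\partial^2=0$ and
\begin{equation}\label{transpose}
 \lan a,\partial b\ran=\lan t\ot a-a\ot t,\ b\ran,
 \qquad a\in\hA_1,\ b\in\hB^2.
\end{equation}
\end{lem}

\begin{proof}
The element $t$ commutes with $R$ exactly when $-\lan t,{-}\ran$ is
a bimodule map, that is, when it extends to an odd derivation $\partial$
of $T_R(\hB^1)$. Then~\eqref{transpose} holds for $b\in\hB^1\ot\hB^1$ by
the Leibniz rule. The derivation descends to $\hB$ exactly when it kills
$I_{\hB}$, which means that $t\ot a-a\ot t\in I_{\hA}$ for all~$a$.
Finally, $\partial^2$ is a derivation vanishing on the generators.
\end{proof}

Let $(B,d,h)$ be a Koszul CDG-ring. Let $A$ and $\hA$ be the quadratic
duals of $B$ and $\hB=B[\delta]$, and let $t\in\hA_1$ be the central
element corresponding to~$\partial$. We say that $(\hA,t)$ is
\emph{attached} to $(B,d,h)$. A filtered ring $U$ is \emph{dual} to
$(B,d,h)$ if $(\hU,t)$ is identified with this pair.

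The inclusion $B\to\hB$ splits over $R$ on the right. So the dual
morphism $\hA\to A$ maps $\hA_1$ onto $A_1$ with kernel~$Rt$, and maps
$I_{\hA}$ onto~$I_A$. Therefore $\hA/t\hA=A$.

For $v\in A_1$, let $v'\in\hA_1$ be its unique lifting with
$\lan v',\delta\ran=0$. Since $\hB^1=B^1\oplus\delta R$, the canonical
element of the pair $(\hA,\hB)$ is
\begin{equation}\label{ehat}
 \hat e=\sum\xi^\alpha\ot v'_\alpha-\delta\ot t.
\end{equation}

\begin{rem}
This notion of duality agrees with the explicit one. Let $U$ be dual to
$(B,d,h)$. Define $q(v,r)\in R$ by the equation $v'r=(vr)'+q(v,r)$ in~$U$.
Given $i=\sum v_k\ot w_k\in I_A$, write $\sum v'_kw'_k=p'-c$ with
$p\in A_1$ and $c\in R$. Then
$x=\sum v'_k\ot w'_k-t\ot(p'-ct)\in I_{\hA}$ lifts~$i$, and for
$b\in B^1$ we get
\begin{gather*}
 \lan v,dr\ran=\lan v',\delta r-r\delta\ran=q(v,r),\qquad
 \lan i,h\ran=\lan x,\delta\ot\delta\ran=c,\\
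 \lan i,db\ran=\lan x,\,\delta\ot b+b\ot\delta\ran
 =\lan p,b\ran-\sum q(v_k,\lan w_k,b\ran).
\end{gather*}
These are the formulas defining $d$ and~$h$ in~\cite[Section~3.4]{Prel}.
\end{rem}

\subsection{Lifting cycles}
Let $(\hA,\hB)$ be a dual pair and $t\in\hA_1$ a central element. Put
$\hK=K(\hA,\hB)$ and $\oK=\hK/t\hK$. The next lemma is a version, weight
by weight, of the regularity criterion of~\cite[Section~3]{CS}.

\begin{lem}\label{snake}
Let $n\ge2$, and suppose that multiplication by~$t$ is injective
on~$\hA_{n-2}$. Then it is injective on $\hA_{n-1}$ if and only if every
cycle in $\oK_{2,n}$ lifts to a cycle in~$\hK_{2,n}$.
\end{lem}

\begin{proof}
Since $\hK_{1,n-1}=\Hom_{R^\rop}(\hB^1,\hA_{n-2})$, the diagram
\[
\begin{CD}
 @. \hK_{2,n-1} @>t>> \hK_{2,n} @>>> \oK_{2,n} @>>> 0\\
 @. @VV\kappa V @VV\kappa V @VV\kappa V\\
 0 @>>> \hK_{1,n-1} @>t>> \hK_{1,n} @>>> \oK_{1,n}
\end{CD}
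\]
has exact rows. By Lemma~\ref{low}(a), the first two vertical arrows have
the cokernels $\hA_{n-1}$ and~$\hA_n$. Writing $Z$ for cycles, we obtain
from the snake lemma an exact sequence
\[
 Z(\hK_{2,n})\rarrow Z(\oK_{2,n})\rarrow
 \hA_{n-1}\overset t\rarrow\hA_n.\qedhere
\]
\end{proof}

\begin{prop}\label{regular}
If $(\hA,t)$ is attached to a Koszul CDG-ring $(B,d,h)$, then $t$~is
a nonzero-divisor.
\end{prop}

\begin{proof}
As $\hB^i$ is projective, $\oK_i=\Hom_{R^\rop}(\hB^i,A)$. By~\eqref{ehat},
the differential of $\oK$ is
\begin{equation}\label{reduced}
 (\kappa f)(b)=\sum f(b\xi^\alpha)\,v_\alpha,\qquad\xi^\alpha\in B^1.
\end{equation}
It involves only the right $B$-module structure of
$\hB=B\oplus\delta B$. Hence $\oK\simeq K\oplus K[1]$ with $K=K(A,B)$, and
$H_2(\oK)=H_2(K)\oplus H_1(K)=0$ by Proposition~\ref{koszul}. So every
cycle in $\oK_2$ is a boundary and lifts to a boundary in~$\hK_2$.
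Multiplication by~$t$ is injective on~$\hA_0$ because
$\lan rt,\delta\ran=-r$. Now apply Lemma~\ref{snake} inductively.
\end{proof}

The other implication of Lemma~\ref{snake}, for $n=3$, replaces
the self-consistency equations.

\begin{prop}\label{converse}
Let $\hA$ be a quadratic ring with a central element $t\in\hA_1$. Suppose
that $A=\hA/t\hA$ is left Koszul and that multiplication by~$t$ is
injective on $\hA_0$, $\hA_1$, and~$\hA_2$. Then $(\hA,t)$ is attached to
a Koszul CDG-ring.
\end{prop}

\begin{proof}
The bimodules $\hA_1$ and $\hA_2$ are extensions of left finite ones, hence
left finite. Let $\iota\colon B\to\hB$ be the morphism of quadratic rings
dual to $\hA\to A$. The ring $B$ is right Koszul by
Proposition~\ref{koszul}, and $\hB$ has the derivation~$\partial$ of
Lemma~\ref{central}. Dualizing $0\to Rt\to\hA_1\to A_1\to0$, we get
$\hB^1=B^1\oplus\delta R$ with $\partial(B^1)=0$ and $\partial\delta=1$.
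So \eqref{ehat} holds.

\emph{Degree two.} The sequence
$\hA_1\to I_{\hA}\to I_A\to0$, with the first map
$a\mapsto t\ot a-a\ot t$, is exact. Indeed, if $x\in\hA_1\ot\hA_1$ lifts
an element of~$I_A$, then its product in $\hA_2$ is some~$ta$, and
$x-t\ot a$ is a lifting in~$I_{\hA}$. An element of $I_{\hA}$ with zero
image has the form $t\ot a-a'\ot t$ with $t(a-a')=0$, whence $a=a'$.
Dualizing and using~\eqref{transpose}, we see that $\iota$ identifies
$B^2$ with the kernel of $\partial$ on~$\hB^2$. Writing
$b=(b-\delta\,\partial b)+\delta\,\partial b$, we get
$\hB^2=B^2\oplus\delta B^1$.

\emph{Degree three.} Let $\phi\in K_{3,3}=(B^3)^\vee$. Extend
$\kappa\phi\colon B^2\to A_1$ by zero on~$\delta B^1$.
By~\eqref{reduced}, the result is a cycle in~$\oK_{2,3}$. By
Lemmas~\ref{snake} and~\ref{low}(b), it lifts to $\kappa\psi$ for some
$\psi\colon\hB^3\to R$. For $b\in B^2$ and $b'\in B^1$,
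\[
 \psi(\iota(bb'))=\lan(\kappa\psi)(b),b'\ran
 =\lan(\kappa\phi)(b),b'\ran=\phi(bb').
\]
Thus every functional on the projective module $B^3$ factors
through~$\iota$. So $\iota$ is injective in degrees~$\le3$.

\emph{Conclusion.} The derivation $[\delta,{-}]$ preserves $\ker\partial$,
and $\partial(\delta^2)=0$. This gives maps $d\colon B^0\to B^1$ and
$d\colon B^1\to B^2$, and an element $h=\delta^2\in B^2$. Applying~$d$, by
the Leibniz rule, to a defining relation of $B$ yields an element of
degree~$\le3$ killed by~$\iota$, hence zero. So $d$ extends to an odd
derivation of~$B$. For the same reason $d(h)=0$, and the derivations $d^2$
and $[h,{-}]$ agree on $B^0$ and~$B^1$, hence everywhere. Thus $(B,d,h)$
is a CDG-ring. The morphism of quadratic rings $B[\delta]\to\hB$ commutes
with~$\partial$ and is bijective in degrees~$\le2$, so it is
an isomorphism.
\end{proof}

\subsection{PBW theorem}
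A filtered ring $U$ is \emph{weak nonhomogeneous quadratic} if
$F_nU=(F_1U)^n$ for $n\ge1$ and the kernel of $T_R(F_1U)\to U$ is generated
by elements of tensor degree~$\le2$.

\begin{thm}\label{pbw}
\textup{(a)} Every Koszul CDG-ring $(B,d,h)$ has a dual nonhomogeneous
Koszul ring~$U$, and\/ $\gr U$ is the quadratic dual of~$B$. This
correspondence is an anti-equivalence between the categories of Koszul
CDG-rings and of nonhomogeneous Koszul rings over~$R$.\par
\textup{(b)} If $U$ is weak nonhomogeneous quadratic and\/ $\q\gr U$ is
left Koszul, then\/ $\gr U=\q\gr U$.
\end{thm}

\begin{proof}
By Proposition~\ref{regular}, the attached ring $\hA$ is the Rees ring of
$U=\hA/(t-1)$, and $\gr U=A$ is left Koszul. Morphisms of filtered rings
are the same as morphisms of Rees rings preserving~$t$. These are dual to
the morphisms of the rings $\hB$ commuting with~$\partial$, that is, to
the morphisms of CDG-rings. So the functor is fully faithful.

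It remains to prove essential surjectivity and~(b). In both cases we are
given $U$ such that $\hU$ is generated in degrees~$\le1$ and $\q\gr U$ is
left Koszul. Put $\hA=\q\hU$. The surjection $\hA\to\hU$ is bijective in
degrees~$\le2$. Hence $t$~is central in~$\hA$, multiplication by~$t$ is
injective on $\hA_n$ for $n\le2$, and $\hA/t\hA=\q\gr U$. By
Proposition~\ref{converse}, the pair $(\hA,t)$ is attached to a Koszul
CDG-ring. It suffices to show that $\hA=\hU$.

If $\gr U$ is Koszul, then it is quadratic, so the kernel $H$ of
$\hA\to\hU$ lies in~$t\hA$. Since $t$~is a nonzero-divisor in~$\hU$, we
get $H=tH$, and so $H=0$.

In case~(b), a defining relation $r+v+w$ of~$U$, with terms of tensor
degrees $0$, $1$, $2$, is congruent modulo $t-1$ to
$rt\ot t+t\ot v+w\in I_{\hU}$. Hence $U=\hA/(t-1)$, and
Proposition~\ref{regular} gives $\hA=\hU$.
\end{proof}

\section{Derived Koszul Duality for Comodules and Contramodules}
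\label{derived-secn}

Fix a nonhomogeneous Koszul ring $U$ dual to $(B,d,h)$, and put
$C_n=(B^n)^\vee$. Note that $C_n$, $U$, and $U/R$ are projective left
$R$-modules.

\subsection{The two sides}
A \emph{left CDG-module} over $B$ is a graded left $B$-module with an odd
derivation of degree~$1$, compatible with~$d$, whose square is the action
of~$h$. This is the same as a graded left $\hB$-module, with $\delta$
acting as the differential. For a \emph{right CDG-module} the square is
the action of~$-h$. Tensor products and Hom groups carry the usual
differentials and signs.

A \emph{CDG-comodule} is a right CDG-module each element of which is
killed by $B^n$ for $n\gg0$. A graded \emph{contramodule} is a module over
the monad $Q\mapsto B\ot^\Pi Q$ on graded left $R$-modules, where
$(B\ot^\Pi Q)^j=\prod_nB^n\ot Q^{j-n}$. Thus it has homogeneous infinite
sums $\sum b_kq_k$ with $|b_k|\to\infty$, and morphisms preserve them.
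A \emph{CDG-contramodule} is a graded contramodule with a left CDG-module
differential that satisfies the Leibniz rule for these sums as well.

We use the letters $\sR$, $\sU$, $\sB$ in two ways.
\begin{itemize}
\item On the \emph{comodule side}, they denote the DG-categories of
complexes of right $R$-modules, of complexes of right $U$-modules, and of
CDG-comodules. We put $X*Y=X\ot Y$.
\item On the \emph{contramodule side}, they denote the \emph{opposites}
of the DG-categories of complexes of left $R$-modules, of complexes of left
$U$-modules, and of CDG-contramodules. We put $X*Y=\Hom_R(Y,X)$.
\end{itemize}
In each of the six categories, the closed morphisms of degree zero form
an abelian category. Kernels, cokernels, and direct sums are computed on
the underlying graded groups; for contramodules this holds because
$B\ot^\Pi{-}$ is exact. Complexes of objects are totalized by direct sums.
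On the contramodule side, of course, a direct sum is a product of
the underlying groups. We regard the objects of $\sR$ as the
\emph{trivial} objects of~$\sB$, on which $B^{>0}$ (respectively,
$B^{>0}\ot^\Pi{-}$) acts by zero.

\subsection{Localizing classes}
A class of objects in one of these categories is \emph{localizing} if it
contains the contractible objects, is closed under direct sums, and
contains all the terms of a short exact sequence whenever it contains two
of them. Such classes are precisely the triangulated subcategories of
the homotopy category that are closed under direct sums and contain
the totalizations of short exact sequences. Indeed, a cone is an extension
of a shift of the source by the target, and the totalization of a short
exact sequence is an extension of two contractible objects. So
the smallest localizing class consists, by definition, of
the \emph{coacyclic} objects on the comodule side and of
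the \emph{contraacyclic} ones on the contramodule side.

A \emph{filtration} of $Y$ is a chain of monomorphisms
$0=Y_{-1}\to Y_0\to Y_1\to\dotsb$ with colimit~$Y$. On the contramodule
side, this means a tower of surjections with limit~$Y$. We shall use two
facts.
\begin{enumerate}
\item[(L1)] The preimage of a localizing class under an exact DG-functor
preserving direct sums is localizing.
\item[(L2)] A localizing class containing all $Y_n/Y_{n-1}$ contains~$Y$.
\end{enumerate}
The first is immediate. The second follows from the telescope sequence
$0\to\bigoplus Y_n\to\bigoplus Y_n\to Y\to0$. On the contramodule side this
sequence is exact because $\varprojlim^1$ vanishes on towers of
surjections.

\subsection{The duality functors}
View $\hat e$ as an element of $\hB^1\ot F_1U$. By~\eqref{canonical},
the rule $\theta(b\ot u)=b\hat eu$ defines an endomorphism of
the $\hB$-$U$-bimodule $\hB\ot U$ with $\theta^2=0$. Put
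\[
 E=\coker\theta.
\]
As a graded $\hB$-$U$-bimodule, $E$ is a left CDG-module over $B$ with
a commuting right action of~$U$. By~\eqref{ehat}, $\theta$ maps $B\ot U$
isomorphically onto $(\hB/B)\ot U$. Hence
$\hB\ot U=(B\ot U)\oplus\theta(B\ot U)$, and the second summand is the whole
image of~$\theta$ since $\theta^2=0$. Therefore
\[
 E=B\ot U,\qquad
 d_E(b\ot u)=d(b)\ot u+(-1)^{|b|}\sum b\xi^\alpha\ot v'_\alpha u.
\]
This is the CDG-bimodule of~\cite[Section~6.2]{Prel}. Its components are
finitely generated projective right $U$-modules. The dual CDG-bimodule is
$L=\bigoplus_i\Hom_{U^\rop}(E^i,U)=\bigoplus_i\Hom_{R^\rop}(B^i,U)$, with
\begin{equation}\label{dL}
 (fb)(b')=f(bb'),\qquad
 (d_Lf)(b)=(-1)^{|b|}f(db)+\sum f(b\xi^\alpha)\,v'_\alpha.
\end{equation}

Define DG-functors $\Phi\colon\sB\to\sU$ and $\Psi\colon\sU\to\sB$ on
the two sides by
\begin{alignat*}{2}
 \Phi N&=N\ot_BE,&\qquad
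 \Psi M&=\bigoplus\nolimits_n\Hom_{U^\rop}(E^n,M)=M\ot_UL;\\
 \Phi N&=\Hom_B(E,N),&\qquad
 \Psi M&=\prod\nolimits_nE^n\ot_UM=\Hom_U(L,M).
\end{alignat*}
In the first line, $\Psi M$ is the largest subcomodule of
$\Hom_{U^\rop}(E,M)=\Hom_{R^\rop}(B,M)$, since $fB^{>n}=0$ exactly when
$f(B^{>n})=0$. In the second line, $\Psi M=B\ot^\Pi M$ is the completion of
$E\ot_UM$ with respect to the CDG-submodules $E^{>n}\ot_UM$. Infinite sums
in it are limits of partial sums, so it is a CDG-contramodule. As a graded
contramodule it is freely generated by~$M$. Hence restriction identifies
the complex of contramodule maps $\Psi M\to N$ with $\Hom_B(E\ot_UM,N)$.
On both sides, the tensor-Hom adjunction now makes $\Phi\colon\sB\to\sU$
left adjoint to~$\Psi$. Denote the unit by~$\eta$ and the counit
by~$\epsilon$.

\begin{lem}\label{functors}
On either side, the following hold.\par
\textup{(a)} The functors $\Phi$ and $\Psi$ are exact and preserve direct
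sums. The unit $\eta_N$ is a monomorphism. For trivial $X$, the complex
$\Phi X$ is $X*U$.\par
\textup{(b)} The object $\Psi M$ has a filtration whose quotients are
shifts of the trivial objects $M*C_n$. Every morphism
$\Psi M\to\Psi M'$ preserves these filtrations.\par
\textup{(c)} For trivial $X$, the cokernel of\/ $\eta_X$ has a filtration
with contractible quotients.
\end{lem}

\begin{proof}
Part~(a): forgetting the differentials, we have $\Phi N=N*U$, while
$\Psi M$ is the direct sum of shifts of the $M*C_n$. This gives the first
claim. The component $n=0$ of $\eta_N$ is $N*R\to N*U$, which is
a monomorphism because $R\subset U$ splits on the left. The last claim
holds since $d_E(E)\subset B^{>0}E$.

Part~(b): filter $L$ by the CDG-subbimodules
$\bigoplus_{i\le n}\Hom_{R^\rop}(B^i,U)$. The quotients are $U\ot C_n$,
with zero differential and zero action of~$B^{>0}$. So the induced
filtration of $\Psi M$ has the stated quotients. It is intrinsic. For
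comodules, its $n$-th term consists of the elements killed by~$B^{>n}$.
For contramodules, it is the quotient by all the sums $\sum b_kq_k$ with
$|b_k|>n$.

Part~(c): we have $\Psi\Phi X=X*L$, and $\eta_X$ is induced by
the inclusion $R\subset U=L^0$. Put
\[
 W_n=\{\,f\in L\mid f(B^i)\subset F_{n-i}U\text{ for all }i\,\}.
\]
Then $W_0=R$ and $\bigcup W_n=L$. By~\eqref{dL}, the $W_n$ are
CDG-subbimodules over $R$ and~$B$, the ideal $B^{>0}$ acts by zero on
$W_n/W_{n-1}$, and this quotient is the weight~$n$ part of $K(A,B)$.
For $n\ge1$ it is a finite exact complex of left finite bimodules, by
Proposition~\ref{koszul}. Refine $W$ by the canonical truncations of these
complexes. We get a filtration of $L/R$ whose quotients are two-term
complexes $Y\overset\sim\rarrow Y$ of left finite bimodules. It splits as
a filtration of graded left $R$-modules. Applying $X*{-}$ therefore gives
a filtration of $\coker\eta_X=X*(L/R)$ with contractible quotients.
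\end{proof}

\subsection{Generators}
From here on the two sides need not be distinguished.

\begin{lem}\label{generators}
\textup{(a)} A localizing class in\/ $\sB$ that contains the trivial
objects contains all objects.\par
\textup{(b)} A localizing class in\/ $\sU$ that contains $X*U$ for all
$X\in\sR$, as well as all the complexes contractible over~$R$, contains all
objects.
\end{lem}

\begin{proof}
Part~(a): since the unit is a monomorphism, any $N\in\sB$ has a resolution
$0\to N\to J^0\to J^1\to\dotsb$ with each $J^i$ in the image of~$\Psi$.
Put $J=\Tot(J^\bullet)$. The maps $J^i\to J^{i+1}$ preserve the filtrations
of Lemma~\ref{functors}(b). So $J$ has a filtration with trivial quotients,
and it lies in the class by~(L2).

Let $Z^m=\ker(J^m\to J^{m+1})$. The objects
$\Tot(J^0\to\dotsb\to J^{m-1}\to Z^m)$ form another filtration of~$J$. It
starts with $Z^0=N$, and the subsequent quotients are shifted cones of
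isomorphisms. So $J/N$ lies in the class by~(L2), and hence so does~$N$.

Part~(b): the bar resolution $\dotsb\to(M*U)*U\to M*U\to M\to0$ of
$M\in\sU$ is split exact in~$\sR$, by the homotopy inserting $1\in U$. Let
$P$ be its totalization with the term $M$ omitted. Then $P$ has
a filtration with quotients of the form $X*U$, and the cone of $P\to M$ is
contractible over~$R$. So both lie in the class, and hence so does~$M$.
\end{proof}

\subsection{Triangulated equivalence}
Let $\cT\subset\sR$ be either the smallest localizing class or the class of
all acyclic complexes. Let $\cT_\sU\subset\sU$ consist of the complexes
that lie in $\cT$ over~$R$, and let $\cT_\sB\subset\sB$ be the smallest
localizing class containing~$\cT$. We write $\Hot$ for homotopy
categories.

For the first choice of~$\cT$, the class $\cT_\sB$ is the smallest
localizing class in~$\sB$, by~(L1). The Verdier quotients
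$\Hot(\sU)/\cT_\sU$ and $\Hot(\sB)/\cT_\sB$ are then, by definition,
the \emph{semicoderived} and \emph{coderived} categories on the comodule
side. On the contramodule side they are the opposites of
the \emph{semicontraderived} and \emph{contraderived} categories. For
the second choice one obtains in the same way the ordinary derived
categories of $U$-modules and the \emph{reduced} coderived and
contraderived categories.

\begin{thm}\label{derived}
On either side and for either choice of\/~$\cT$, the functors $\Phi$ and
$\Psi$ induce mutually inverse triangulated equivalences
$\Hot(\sU)/\cT_\sU\simeq\Hot(\sB)/\cT_\sB$. That is,
\begin{alignat*}{2}
 \sD^{\mathsf{sico}}_R(\mathsf{mod}\text{--}U)
 &\simeq\sD^{\mathsf{co}}(\mathsf{comod}\text{--}B),&\quad
 \sD^{\mathsf{sictr}}_R(U\text{--}\mathsf{mod})
 &\simeq\sD^{\mathsf{ctr}}(B\text{--}\mathsf{contra}),\\
 \sD(\mathsf{mod}\text{--}U)
 &\simeq\sD^{\mathsf{co}}_{R\text{-}\mathsf{red}}
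 (\mathsf{comod}\text{--}B),&\quad
 \sD(U\text{--}\mathsf{mod})
 &\simeq\sD^{\mathsf{ctr}}_{R\text{-}\mathsf{red}}
 (B\text{--}\mathsf{contra}).
\end{alignat*}
\end{thm}

\begin{proof}
For a left projective bimodule~$Y$, the functor ${-}*Y$ is exact and
preserves direct sums, so it preserves~$\cT$. Hence
$\Phi(\cT_\sB)\subset\cT_\sU$ by Lemma~\ref{functors}(a) and~(L1), and
$\Psi(\cT_\sU)\subset\cT_\sB$ by Lemma~\ref{functors}(b) and~(L2). Thus both
functors descend to the quotient categories.

Since $\eta$ is a monomorphism, the DG-functor $N\mapsto\coker\eta_N$ is
exact; it also preserves direct sums. By~(L1), the objects $N$ with
$\coker\eta_N\in\cT_\sB$ form a localizing class. It contains the trivial
objects by Lemma~\ref{functors}(c) and~(L2), hence all objects by
Lemma~\ref{generators}(a). So $\eta$ becomes invertible in the quotient.

Likewise, the objects $M$ with $\cone(\epsilon_M)\in\cT_\sU$ form
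a localizing class. It contains every complex $M$ contractible over~$R$,
because then $M$ and $\Phi\Psi M$ both lie in~$\cT_\sU$. It contains every
$X*U=\Phi X$, because the identity
$\epsilon_{\Phi X}\circ\Phi(\eta_X)=\mathrm{id}$ makes $\epsilon_{\Phi X}$
a split epimorphism with kernel $\Phi(\coker\eta_X)\in\cT_\sU$. By
Lemma~\ref{generators}(b) it contains all objects. So $\epsilon$ becomes
invertible too.
\end{proof}

\begin{rem}
If $R$ has finite right (left) global dimension, then every acyclic complex
of right (left) $R$-modules is coacyclic (contraacyclic)
\cite[Remark~2.1]{Psemi}. The two choices of $\cT$ then coincide on
the corresponding side. So Theorem~\ref{derived} identifies the derived
category of $U$-modules with the coderived (contraderived) category itself.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ASS}
A.~Ardizzoni, P.~Saracco, D.~\c Stefan.
PBW-deformations of graded rings. \texttt{arXiv:1710.04444}.

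\bibitem{BGS}
A.~Beilinson, V.~Ginzburg, W.~Soergel.
Koszul duality patterns in representation theory.
\emph{J. Amer. Math. Soc.} \textbf{9} (1996), 473--527.

\bibitem{BCG}
G.~Bellamy, S.~Castellan, I.~Goodbody.
Non-homogeneous Koszul duality in representation theory.
\texttt{arXiv:2511.05140}.

\bibitem{BG}
A.~Braverman, D.~Gaitsgory.
Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type.
\emph{J. Algebra} \textbf{181} (1996), 315--328.

\bibitem{CS}
T.~Cassidy, B.~Shelton.
PBW-deformation theory and regular central extensions.
\emph{J. reine angew. Math.} \textbf{610} (2007), 1--12.
\texttt{arXiv:math/0603375}.

\bibitem{Flo}
G.~Fl\o ystad.
Koszul duality and equivalences of categories.
\emph{Trans. Amer. Math. Soc.} \textbf{358} (2006), 2373--2398.

\bibitem{PP}
A.~Polishchuk, L.~Positselski.
\emph{Quadratic algebras.} University Lecture Series~37, AMS, 2005.

\bibitem{Pcurv}
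L.~Positselski.
Nonhomogeneous quadratic duality and curvature.
\emph{Funct. Anal. Appl.} \textbf{27} (1993), 197--204.

\bibitem{Psemi}
L.~Positselski.
\emph{Homological algebra of semimodules and semicontramodules.}
Monografie Matematyczne~70, Birkh\"auser, 2010.

\bibitem{Pkoszul}
L.~Positselski.
Two kinds of derived categories, Koszul duality, and comodule-contramodule
correspondence. \emph{Mem. Amer. Math. Soc.} \textbf{212} (2011), no.~996.

\bibitem{Prel}
L.~Positselski.
\emph{Relative nonhomogeneous Koszul duality.}
Frontiers in Mathematics, Birkh\"auser, 2021.
Section numbers refer to \texttt{arXiv:1911.07402}.

\end{thebibliography}

\end{document}
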